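# Metallic and Insulating Quantum Solids in a Dense Rydberg-Dressed Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the density wave of a three-dimensional Rydberg-dressed Fermi gas is a metal. For a large blockade radius, the exact many-body ground state minimizes a Thomas–Fermi functional, which we analyze without assuming any lattice. When a strong short-range repulsion is added, we prove that in a finite window of couplings every ground state is modulated and has a Fermi sea that crosses the sample through channels of finite width and density. At strong coupling, with or without this repulsion, all but a vanishing fraction of the atoms are confined to isolated droplets. For the dressed interaction alone, order sets in at least 6% below the roton threshold. We also solve the single-harmonic body-centered-cubic theory, whose metal ends between 1.18 and 1.34 times that threshold.

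*Introduction:* A repulsive Fermi gas that breaks translation symmetry usually becomes an insulator, as in the Wigner crystal. The alternative is a solid whose own particles remain mobile. Such states are found in Hartree–Fock calculations for electrons [1]. They are difficult to establish without an ansatz, because the potential that could localize the particles is generated by the particles themselves.

Rydberg dressing gives a soft-core interaction with negative Fourier components [2], which favors crystals with many particles per site [3]. For bosons, simulations find a supersolid followed by an insulating droplet crystal [4]. For fermions, Li, Hsieh, Mou and Wang [5] compared several lattices in a single-harmonic mean-field theory. They predicted a metallic body-centered-cubic (BCC) solid beyond a boundary that nearly coincides with roton softening. Later work examined the instability of the liquid in two dimensions [6] and with hypernetted-chain correlations, which signal droplet formation [7]. On the rigorous side, Lewin and Nam proved that the uniform state of the bosonic Gross–Pitaevskii theory eventually ceases to be a ground state [8]. None of these works decides whether the true ordered ground state of the fermions is metallic.

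In this paper we compare all density profiles, in the limit of large blockade radius, where the comparison is exact. Our main result is that the dressed interaction together with a strong short-range repulsion has a metallic, modulated ground state. The reason is topological: isolated droplets require walls of vacuum that meet in triple junctions, and the self-consistency equation forbids extended junctions. We also prove that droplets take over at strong coupling, so the gas passes through liquid, metallic and insulating regimes. For the Hamiltonian of Ref. [5] itself, we improve the ordering threshold and show that the metal cannot fill the whole ordered region.

*Effective interaction:* We consider $N$ single-species fermions at zero temperature in a periodic cube of side $L\ge1$. Lengths are measured in the blockade radius $R_c$ and energies in the free Fermi energy $E_F$. With $h=1/(k_FR_c)$, the mean density is $n=1/(6\pi^2h^3)$, and

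$$H=-h^2\sum_i\nabla_i^2+\frac1n\sum_{i<j}\,[\lambda v+a\phi](x_i-x_j),\qquad v(x)=\frac1{1+|x|^6}.\tag{1}$$

Both potentials are summed over periodic images. The dressed interaction has height $U_0$, and $\lambda=g/6\pi^2$ with $g=(U_0/E_F)(k_FR_c)^3$. The additional repulsion has strength $a\ge0$ and shape $\phi=e^{-|x|/\eta}/8\pi\eta^3$. Its range $\eta=h^{1/3}$ lies between the particle spacing and $R_c$. The model of Ref. [5] is the case $a=0$.

The Fourier transform of $v$ is [5]

$$\hat v(k)=\frac{2\pi^2}{3k}\left[e^{-k}+2e^{-k/2}\sin\Big(\frac{\sqrt3}{2}k-\frac\pi6\Big)\right].\tag{2}$$

It exceeds $-0.12$ outside $4.5\le k\le6$ and has a positive second derivative inside. Its minimum $-v_0$ is therefore unique and nondegenerate. It lies at $k=Q$ with $5.3<Q<5.4$, and $0.1338<v_0<0.134$, so $\hat v(0)<49.2\,v_0$. We define the reduced coupling $\kappa$ by

$$\lambda v_0=a+\tfrac23\kappa .$$

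The roton softens at $\kappa=1$. For $a=0$ we have $\kappa=g/g_0$, where $g_0=4\pi^2/v_0\approx295$ is the threshold of Ref. [5].

*Dense limit:* Let $\rho\ge0$ be the density in units of $n$, extended periodically to all space. Write $\langle\cdot\rangle$ for the spatial average, so that $\langle\rho\rangle=1$. The Thomas–Fermi energy per particle is

$$\mathcal E[\rho]=\Big\langle\tfrac35\rho^{5/3}+\tfrac a2\rho^2+\tfrac\lambda2\rho\,\Phi\Big\rangle,\qquad \Phi=v*\rho .$$

Minimizers exist by weak lower semicontinuity, and they satisfy

$$F(\rho):=\rho^{2/3}+a\rho=(\mu-\lambda\Phi)_+ ,\tag{3}$$

where $f_\pm=\max(\pm f,0)$. Multiplying by $\rho$ and averaging gives $\mu=2\mathcal E[\rho]-\frac15\langle\rho^{5/3}\rangle$. With $\mu_0=1+a+\lambda\hat v(0)$, this implies

$$\mu_0-\mu=2(\mathcal E[1]-\mathcal E[\rho])+\tfrac15(\langle\rho^{5/3}\rangle-1)\ge0,\qquad F(\rho)\le\mu_0 .\tag{4}$$

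Thomas–Fermi theory is known to be exact for confined fermions in this type of limit [9]. We give a derivation that is uniform in $L$, using the standard division into cells [10].

Divide the box into cubes of side $\ell\approx h^{2/3}$. For a configuration of atoms, let $\rho_\ell$ be the occupation of each cube divided by $n\ell^3$. Set $\tilde\rho=Y*\rho_\ell$, where $Y=e^{-|x|/\eta}/4\pi\eta^2|x|$ is a probability density with $Y*Y=\phi$. Then for small $h$, with $C$ independent of $L$, the Hamiltonian and its lowest eigenvalue $E_0$ obey

$$H/N\ge(1-Ch^{1/3})\,\mathcal E[\tilde\rho],\qquad E_0/N\le(1+Ch^{1/3})\min\mathcal E .\tag{5}$$

To see this, recall that the lowest $j$ Neumann or Dirichlet levels of a cube sum to $h^2\ell^{-2}[\frac35(6\pi^2)^{2/3}j^{5/3}+O(j^{4/3})]$. The resulting kinetic energy per particle is $\frac35\langle\rho_\ell^{5/3}\rangle[1+O(h/\ell)]$. The logarithm of the pair potential has gradient $O(1/\eta)$, so spreading each atom over its cube changes each pair term by a factor $1+O(\ell/\eta)$. Including the terms $i=j$ adds $O(h^2)$ per particle.

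For the lower bound, use Neumann conditions together with

$$\langle\rho_\ell^{5/3}\rangle\ge\langle\tilde\rho^{5/3}\rangle,\qquad \langle\rho_\ell\,\phi*\rho_\ell\rangle=\langle\tilde\rho^2\rangle,\qquad v*\phi\le(1+C\eta)v .$$

For the upper bound, average a minimizer over each cube, round the occupations to integers with sum $N$, and fill Dirichlet levels. Averaging and convolution with $\phi$ do not raise the local terms. Averaging changes the $v$ term by a factor $1+O(\ell)$, and rounding changes the bounded density by $O(h)$. This proves Eq. (5).

It follows that $\mathcal E[\tilde\rho]-\min\mathcal E$ has expectation $O(h^{1/3})$ in an exact ground state. In a fixed box, every minimizing sequence has a subsequence that converges weakly to a minimizer. Hence, as $h\to0$, a snapshot of the gas at any fixed resolution is uniformly close to that of a minimizer, with probability tending to one. Statements about all minimizers thus describe the exact ground state in this limit.

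*Onset of the density wave:* Put $u=\rho-1$ and $D(u)=\frac35[(1+u)^{5/3}-1]-u$. Since $\hat v\ge-v_0$,

$$\mathcal E[\rho]-\mathcal E[1]\ge\langle D(u)\rangle-\tfrac\kappa3\langle u^2\rangle ,\tag{6}$$

with equality if all wavevectors of $u$ have length $Q$. The ratio $D(u)/u^2$ is decreasing and equals $1/3$ at $u=0$. For $\kappa\le0.4$, Eq. (4) gives $\rho<54$, and in that range $D(u)/u^2>0.145>\kappa/3$. The uniform liquid is then the only minimizer, for every $a$.

To find states of lower energy we use the BCC wave, which the cubic term of $D$ favors [11]:

$$S(x)=\sum_{G}e^{iG\cdot x}=4(t_1t_2+t_2t_3+t_3t_1),\qquad t_i=\cos(Qx_i/\sqrt2).$$

The twelve vectors $G$ are the directed edges of a regular tetrahedron of side $Q$. Hence $S+4=|\sum_{j=1}^4e^{ip_j\cdot x}|^2$, where the $p_j$ are its vertices. This is distributed as the squared length of a four-step planar random walk. The moments $W_p=\langle(S+4)^{p/2}\rangle$ are known [12]:

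$$W_3=10.1207,\qquad W_4=28,\qquad W_5=82.6515,\qquad W_6=256 .$$

Fitting the wave into the box changes $Q$ by $O(1/L)$, which is negligible for large $L$.

The profile $\rho=1+S/4$ has $\langle u^2\rangle=3/4$. Hölder's inequality gives $\langle\rho^{5/3}\rangle\le(W_3^2W_4)^{1/3}/4^{5/3}<1.41$, so its energy relative to the liquid is less than $(0.984-\kappa)/4$. By Eq. (6), for every $a\ge0$, $\kappa>0.984$ and large $L$, all minimizers have

$$\langle u^2\rangle\ge\tfrac34\,(1-0.984/\kappa).\tag{7}$$

For $a=0$ a better choice is $\rho=(S+4)^{3/2}/W_3$. It has $\langle D\rangle=\frac35(W_5W_3^{-5/3}-1)=0.4473$. Its first harmonics carry the variance $(W_5/W_3-4)^2/12=1.4467$, out of a total $W_6/W_3^2-1=1.4993$. All other harmonics have $k\ge\sqrt2Q$, where Eq. (2) gives $\hat v<v_0/3$. The relative energy is therefore below $0.4474-0.4763\kappa$, and

$$\text{the ground state is modulated for }\kappa\ge0.94,\ \text{i.e. } g\gtrsim277 .\tag{8}$$

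Moreover, $D(0.6)/0.6^2>0.94/3$. A nonuniform minimizer with $\kappa\le0.94$ must therefore reach $\rho>1.6$, so the modulation appears discontinuously.

*Metallic phase:* In the dense limit, the local density of states at the Fermi level is proportional to $\rho^{1/3}$. It is positive even in isolated droplets, so the absence of a gap on the scale $E_F$ does not identify a metal. By Eq. (3), the set where $\rho>0$ is the classically allowed region at the Fermi energy. We call a state metallic if this region crosses the sample through channels of finite width and density.

**Theorem 1.** *There are constants $\epsilon,\rho_0,r_0,\ell_0>0$, independent of $L$, $a$ and $\kappa$, with the following property. Let $a\ge1/\epsilon$ and $0\le\kappa\le\epsilon a$. Take any minimizer, and any box $B$ with sides at least $\ell_0$, in any position and orientation, with axes $x_1,x_2,x_3$. Then there is a path in the unit neighborhood of $B$ that joins the unit neighborhoods of two opposite faces, normal either to $x_1$ or to $x_2$. At all points within distance $r_0$ of this path, $\rho\ge\rho_0$.*

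Together with Eq. (7), this gives a modulated metal throughout $0.984<\kappa\le\epsilon a$. Relabeling the axes shows that every large cube is crossed in at least two directions. Every slab of thickness $\ell_0$ is also crossed lengthwise, however long it is.

The proof has four steps. In it, $\epsilon\le1$, and $c,C$ denote positive constants independent of $L,a,\kappa,\epsilon$.

**Step 1: the potential nearly solves the Helmholtz equation.** Equation (4) gives $\rho\le C$. Equations (4) and (6) then give $0\le\mu_0-\mu\le C\epsilon a$. Define

$$K=v/v_0,\qquad w=1-K*u,\qquad y=\nabla^2w+Q^2(w-1).$$

The derivatives of $w$ up to third order are bounded by $C$. Dividing Eq. (3) by $a$ yields $\rho=w_++O(\epsilon)$ uniformly. Consequently $u+K*u=\rho-w=w_-+O(\epsilon)$, and

$$u\,(u+K*u)=-w_-+O(\epsilon).$$

Let $\chi$ be a compactly supported Lipschitz function on $\mathbb R^3$. Put $f=\chi u$ and $q=\int f\,(f+K*f)$. We have the identity

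$$q=\int\chi^2u\,(u+K*u)-\frac12\iint K(x-x')\,[\chi(x)-\chi(x')]^2\,u(x)u(x') .$$

Since $K$ has a finite second moment, the double integral is at most $C\int|\nabla\chi|^2$ in magnitude.

Next write $y=-M*u$ with $M=(\nabla^2+Q^2)K$. The minimum of $\hat v$ is unique and nondegenerate, so $\hat M^2\le C(1+\hat K)$. Plancherel's theorem gives $\|M*f\|_2^2\le Cq$. Also $\|\chi y+M*f\|_2\le C\|\nabla\chi\|_2$, because $|x|M(x)$ is integrable. Combining these estimates,

$$\int\chi^2\,(y^2+w_-)\le C\int\big(|\nabla\chi|^2+\epsilon\chi^2\big).\tag{9}$$

**Step 2: there are no triple junctions near good points.** For a small fixed $r$, set $\delta=r^2/3$ and $\Omega=\{w>\delta\}$. Call $x$ *good* if $w(x)>-\delta$ and $|y(x)|<1$, and *bad* otherwise. We claim that a good point $x$ has two properties:

- (i) It lies within distance $r$ of a point of $\Omega$.
- (ii) The points of $\Omega$ within distance $2r$ of $x$ belong to at most two components of the part of $\Omega$ within distance 1 of $x$.

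If $w(x)\ge1/4$, the whole ball of radius $2r$ lies in $\Omega$, and both properties hold.

Otherwise $\nabla^2w(x)>\frac34Q^2-1>20$, so $\partial_e^2w(x)>6$ for some unit vector $e$. By the bound on third derivatives, $\partial_e^2w\ge2$ on a ball of fixed radius $2r_1<1$ about $x$. We choose $r\ll r_1^2$. One of the values $w(x\pm re)$ is at least $w(x)+r^2>\delta$, which proves (i).

Now let $p\in\Omega$ with $|p-x|\le2r$. By convexity, $w$ is nondecreasing along one of the two segments from $p$ to $p\pm r_1e$, and it exceeds $r_1^2$ at the far end. From there to $x\pm r_1e$ we have $w\ge r_1^2-Cr>\delta$. Thus $p$ is joined inside $\Omega$ to one of two fixed points, which proves (ii).

**Step 3: bad points form no long chains.** Call a cube of the unit lattice bad if it contains a bad point. Suppose that $A$ is a connected union of $j$ closed bad cubes. Since $w$ and $y$ are Lipschitz, the integral of $y^2+w_-$ over the unit neighborhood of $A$ is at least $cj$.

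Let $d$ be the distance to $A$. Use the usual logarithmic cutoff: $\chi=1$ for $d\le1$, and $\chi=(1-\ln d/\ln j)_+$ for $d>1$. A walk around a spanning tree of $A$ has at most $2j$ steps. For $1\le R\le j$, the set $A$ is therefore covered by $Cj/R$ balls of radius $R$, and $\{d\le R\}$ has volume at most $CjR^2$.

Summing over dyadic values of $R$ gives $\int|\nabla\chi|^2\le Cj/\ln j$. Also $\int\chi^2\le Cj^3$. Equation (9) becomes

$$c\le C/\ln j+C\epsilon j^2 .$$

This fails for a large fixed $j=j_0$ once $\epsilon\le j_0^{-3}$. Hence a chain of bad points with steps shorter than 1 has diameter less than $\ell_0:=2j_0$.

**Step 4: the Fermi sea crosses the box.** We adapt Sperner's proof of the Lebesgue covering theorem [13]. Write $B=\prod_i[0,\ell_i]$, and consider the components of $\Omega$ inside the open unit neighborhood of $B$. Suppose that no component comes within $r$ of both faces normal to $x_1$, or of both faces normal to $x_2$.

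Give a component label 1 if it comes within $r$ of the face $x_1=0$. Otherwise give it label 2 if it comes within $r$ of the face $x_2=0$, and label 3 if it does not.

Triangulate $B$ with tetrahedra of diameter at most $r$. By (i), each good vertex can take the label of a component within distance $r$. A bad vertex takes label 1 if $x_1=0$, label 2 if $x_2=0<x_1$, and label 3 otherwise. The four side faces then carry only the following labels:

| Face | $x_1=0$ | $x_2=0$ | $x_1=\ell_1$ | $x_2=\ell_2$ |
|---|---|---|---|---|
| Labels | 1 | 1, 2 | 2, 3 | 1, 3 |

Call a triangle complete if it carries all three labels. No side face contains a complete triangle. On the perimeter of the bottom face, edges labeled $\{1,2\}$ occur only along $x_2=0$, and their number is odd. Counting such edges over all bottom triangles shows that the bottom has an odd number of complete triangles.

Every tetrahedron has either zero or two complete faces. Following these faces from one tetrahedron to the next, at least one sequence runs from the bottom of $B$ to the top. By (ii), every complete triangle has a bad vertex. We obtain a chain of bad points with steps at most $r$ and diameter at least $\ell_0$, contradicting Step 3.

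Some component therefore contains the required path, on which $w>\delta$. Since $w$ is Lipschitz and $\rho\ge w-C\epsilon$, the theorem follows with $\rho_0=\delta/2$ for small $r_0$ and $\epsilon$. ∎

*Droplet phase:* The metal does not persist at strong coupling.

**Theorem 2.** *Fix any $a\ge0$. For large $\lambda$ and $L$, every minimizer has all but a fraction $C\lambda^{-1/4}$ of its atoms in components of $\{\rho>0\}$ of diameter less than 1. The constant $C$ depends only on $a$.*

The mechanism is the flat top of $v$, which is known to make classical minimizers discrete [14]. We use a related three-point rearrangement. In this proof the constants may depend on $a$.

Wherever $\rho>0$, Eqs. (3) and (4) give $\Phi\le\mu/\lambda\le C$. Every unit ball therefore has mass at most $C$, and $\Phi$ has a bounded gradient.

Cauchy–Schwarz over cubes of side about 1 gives $\mu/\lambda\ge\langle\rho\Phi\rangle\ge c$, so $\Phi\ge c$ wherever $\rho=0$. At the center of an empty ball of radius $R$, however, $\Phi\le CR^{-3}$. Hence, for some fixed $R\ge1$, every ball of radius $R$ meets $\{\rho>0\}$.

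If $\max F(\rho)=t\lambda\ge2(1+a)$, then $F(\rho)\ge t\lambda/2$ on a ball of radius $ct$. That ball has mass at least $ct^4\lambda$. Thus $F(\rho)\le C\lambda^{3/4}$ everywhere.

Let $U=(\Phi-\mu/\lambda)_+$, which is Lipschitz and vanishes where $\rho>0$. The function $F$ is subadditive. Expanding the energy about the minimizer therefore shows that any admissible change $\sigma$ with $\int\sigma=0$ obeys

$$0\le\int U\sigma+\frac12\int\sigma\,v*\sigma+\frac1\lambda\int|\sigma|F(|\sigma|).\tag{10}$$

Fix a point $x$ and a vector $d$ of small length $b$. Let $m$ be the mass within distance $b^3$ of $x$. Choose a point $x+z$ with $\rho>0$ within distance $R$ of $x-3Rd/b$. Then $2R\le|z|\le4R$ and $|z-d|\ge|z|+b/2$. Hence $v(z)-v(z-d)\ge2c_1b$, with $0<c_1\le1$ independent of $b$.

Remove the mass $m$, and set $\alpha=c_1b$. Place $(1-\alpha)m$ uniformly in a ball of radius $\lambda^{-1/4}$ about $x+d$, and $\alpha m$ in such a ball about $x+z$. The first and last terms of Eq. (10) add up to at most $m[U(x+d)+C\lambda^{-1/4}]$. The middle term, divided by $m^2$, is

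$$(1-\alpha)[1-v(d)]+\alpha[1-v(z)]-\alpha(1-\alpha)[1-v(z-d)]+O(b^3+L^{-6}).$$

The explicit terms are at most $b^6-c_1^2b^2$. Fixing $b<1/2$ small and taking $L$ large, we obtain

$$U(x+d)\ge cm-C\lambda^{-1/4}$$

for every direction of $d$.

Thus any point with $m>C'\lambda^{-1/4}$ is enclosed by a sphere of radius $b$ on which $\rho=0$. To count the remaining atoms, divide the box into cubes of diameter just below $b^3$. A cube containing a point with $m\le C'\lambda^{-1/4}$ has at most that mass. These cubes hold a fraction $O(\lambda^{-1/4})$ of the atoms. ∎

*Order parameter of the BCC solid:* To locate the end of the metal for $a=0$, we solve the theory of Ref. [5] in the dense limit. This section alone is approximate: as in that work, the mean-field potential contains only the twelve vectors $G$, with a common amplitude $N_1/N>0$. Equation (3) becomes

$$\rho^{2/3}=\big[\mu'+\tfrac23\kappa(N_1/N)S\big]_+,\qquad N_1/N=\langle\rho S\rangle/12 .$$

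Its solutions form a family with one parameter $s>-12$:

$$\rho=\frac{(S+s)_+^{3/2}}{I},\qquad \frac{N_1}{N}=\frac{J}{12I},\qquad \kappa(s)=\frac{18\,I^{1/3}}{J},\tag{11}$$

where $I=\langle(S+s)_+^{3/2}\rangle$ and $J=\langle S(S+s)_+^{3/2}\rangle$. For example, $s=4$ gives $\kappa=0.923$ and $N_1/N=0.347$.

For $s>0$ the Fermi sea connects all lattice sites, since $S\ge0$ on the body diagonals.

For $s<0$ it consists of isolated droplets. Indeed, $S=2[(\sum t_i)^2-\sum t_i^2]$, so $\sum t_i$ has a fixed sign on each component of $\{S>0\}$. If the sign is positive, the component cannot meet a plane $t_1=-1$, where $S/4=(1-t_2)(1-t_3)-1<0$ because $t_2+t_3>1$. The same holds for the other axes, and the negative sign follows by a lattice translation.

The known density of the four-step walk [15] gives the distribution of $S$ on $0<S<12$:

$$P(S)=\frac{\sqrt{12-S}}{\pi^2(S+4)}\;{}_3F_2\Big(\tfrac12,\tfrac12,\tfrac12;\tfrac56,\tfrac76;\zeta\Big),\qquad \zeta=\frac{(12-S)^3}{108(S+4)^2}.$$

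The series has positive coefficients and equals $1.408\ldots$ at $\zeta=1$ [15]. It therefore lies between $1$ and $1+0.41\zeta$. Also $S\zeta<0.54$.

Without the series, the integrals of $S^pP$ for $p=-\frac12,\frac12,\frac32,\frac52$ are $1/\pi$, $2/\pi$, $10/\pi$ and $68/\pi$. For $p=2$ the integral is $8.09$. The moments $M_p=\langle S_+^p\rangle$ consequently obey

$$\pi M_{1/2}<2.23,\qquad 10<\pi M_{3/2}<10.45,\qquad 68<\pi M_{5/2}<70.3,\qquad M_2>8 .$$

The Fermi sea thus pinches off at

$$1.18<\kappa(0)<1.25 .\tag{12}$$

It remains to control $\kappa(s)$ on either side of this point.

- **For $s\le0$,** let $\bar S_p$ be the mean of $S$ with weight $(S+s)_+^p$. Differentiation shows that $\kappa'(s)$ has the sign of $\bar S_{3/2}-3\bar S_{1/2}$. Lowering $s$ shifts the weight to larger $S$, so $\bar S_{1/2}\ge M_{3/2}/M_{1/2}>4$, while $\bar S_{3/2}\le12$. Hence $\kappa(s)\ge\kappa(0)>1.18$.

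- **For $0\le s\le4$,** convexity gives $I\le3.33+1.7s$. Since $\langle S\rangle=0$, we have $J'=\frac32\langle S[(S+s)_+^{1/2}-s^{1/2}]\rangle\ge M_2/4>2$. Therefore $\kappa\le18(3.33+1.7s)^{1/3}/(21.6+2s)<1.34$.

- **For $s\ge4$,** we have $J=\langle S[(S+s)^{3/2}-s^{3/2}]\rangle\ge\sqrt s\,(12+M_2/2)>16\sqrt s$ and $I\le(s^2+12)^{3/4}$. Therefore $\kappa<1.3$.

In this theory, every ordered solution with $\kappa\le1.18$ is metallic, and every one with $\kappa\ge1.34$ consists of isolated droplets.

*Experimental measurement:* The $^6$Li example of Ref. [5] has $U_0/E_F=0.036$ and $k_FR_c=23$, so $\kappa\approx1.49$. This is on the droplet side of the single-harmonic phase diagram. At the same density, the range $0.94\le\kappa\le1.18$ corresponds to $U_0/E_F\approx0.023$–$0.028$. At finite $k_FR_c$, we expect tunneling to round the boundary between the two solids. They can be distinguished by imaging the density between neighboring peaks.

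The parameter $a$ is the volume integral of the short-range potential, multiplied by the density and divided by $E_F$. A second dressing laser with a smaller blockade radius is a possible source, although its shape would differ from the one used in our proof.

*Conclusion:* We have proved that a dense Fermi gas with isotropic, purely repulsive pair forces has a modulated ground state whose Fermi sea crosses the sample, and that stronger coupling breaks this sea into droplets. The proofs compare all density profiles and apply to the exact Hamiltonian as $k_FR_c\to\infty$. For the dressed interaction alone, the ordering threshold is at most $g\approx277$, compared with the earlier value 295.

Several questions remain open. The constant $\epsilon$ in Theorem 1 is not explicit, and for $a=0$ the metal is established only within the single-harmonic theory. We have not shown that the global minimizer is BCC, or even periodic. Long-range order and the value of the conductivity at finite $k_FR_c$ are also beyond the present argument.
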